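\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{lemma}{section}

\begin{document}

\title[Unbounded rank jumps and the Hilbert property]{Unbounded rank jumps on elliptic surfaces and the Hilbert property of their fiber powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

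\begin{abstract}
We study the non-isotrivial elliptic surfaces $h(t)y^2=x^3+ax+t$ over $\QQ$, where $h$ has any degree and its roots are sufficiently general rational numbers. Using the recently announced $2$-converse theorem, we find for every $n$ a number field over which the rank jumps by at least $n$ on a non-thin set, and over which the surface and its $n$-th fiber power have the Hilbert property.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\pi:X\to\PP^1$ be an elliptic surface over a number field $k$, with generic Mordell--Weil rank $r$. The specialization theorems of N\'eron and Silverman show that almost every fiber has rank at least $r$. One would like to know by how much the rank can exceed $r$ on a set of fibers that is not thin. One would also like to know whether $X(k)$ itself is non-thin. The conjectures of Campana and Corvaja--Zannier predict that it becomes so after a finite extension of $k$, whatever the Kodaira dimension of $X$, as soon as $\pi$ has a singular fiber \cite{CZ,CDJLZ}.

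The usual unconditional approach to both questions is geometric. It relies on multisections of genus $0$ or $1$, and this limits it in two ways. The genus grows when several multisections are combined, so the jumps obtained are small. Moreover, such curves are scarce in Kodaira dimension one: a very general elliptic surface of geometric genus at least $2$ has no rational multisection other than its zero section \cite{Ulmer}.

In this paper we replace multisections by $2$-descent. We obtain arbitrarily large rank jumps, and the Hilbert property, for a class of non-isotrivial surfaces that have no torsion, no isogenies and arbitrary geometric genus.

\subsection{Statement of results and relation to the literature}

For rational elliptic surfaces with a conic bundle, Salgado \cite{Sal} produced infinitely many rank jumps by $2$, and Loughran and Salgado \cite{LS} showed under mild hypotheses that these are not thin. Dias Costa and Salgado \cite{DS} reached non-thin jumps by $3$ when the conics all ramify at a non-reduced fiber. One of their basic examples is $y^2=x^3+ax+t$, which has a fiber of type $II^*$. Non-thin jumps on doubly elliptic K3 surfaces are studied in \cite{PS}, and the Hilbert property of surfaces with several elliptic fibrations in \cite{CZ,Dem,GM}. The surfaces in all these results have Kodaira dimension at most zero.

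We consider the quadratic twists of the $II^*$ surface,
\begin{equation}\label{eq:X}
X:\quad h(t)\,y^2=x^3+ax+t,\qquad h(t)=c\,(t-\theta_1)\cdots(t-\theta_d),
\end{equation}
where $a,c\in\QQ^\times$, $d\geq0$, and the $\theta_i\in\QQ$ are distinct. We call $X$ an \emph{inert twist} if some element of $\Gal(\overline\QQ/\QQ)$ acts as a $3$-cycle on the roots of each of the cubics $x^3+ax+\theta_i$. This condition is empty for $d=0$. In general it holds for all $(\theta_1,\dots,\theta_d)$ outside a thin set (Example \ref{ex:general}). The surface $X$ has geometric genus $\lfloor d/2\rfloor$, and Kodaira dimension one when $d\geq4$. We write $X^{(n)}$ for its $n$-th fiber power. The main result is the following.

\begin{theorem}\label{thm:main}
Let $X$ be an inert twist and let $n\geq1$. There is a multiquadratic number field $K$ such that:
\begin{itemize}
\item[i)] the generic rank of $X$ over $K$ is $0$, and the set
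\[\{t\in\PP^1(K):\rank X_t(K)\geq n\}\]
is not thin;
\item[ii)] the varieties $X,X^{(2)},\dots,X^{(n)}$ have the Hilbert property over $K$.
\end{itemize}
\end{theorem}

Thus the Campana--Corvaja--Zannier conjecture holds for these surfaces and all their fiber powers. In particular their rational points are potentially dense. For the untwisted surface, the rank jumps at most integer points of the base.

\begin{theorem}\label{thm:density}
Let $a$ be a non-zero integer, $n\geq1$ and $\varepsilon>0$. There is a multiquadratic field $K$ such that the positive integers $t$ for which $y^2=x^3+ax+t$ has rank at least $n$ over $K$ have lower density at least $1-\varepsilon$.
\end{theorem}

Part ii) of Theorem \ref{thm:main} comes from a general comparison between the two questions raised above. Up to a constant, they are the same question.

\begin{theorem}\label{thm:criterion}
Let $\pi:X\to\PP^1$ be an elliptic surface over a number field $k$, with generic fiber $E$, generic rank $r$, and $\nu$ singular fibers over $\bar k$. Assume that $E[\ell]$ is an absolutely irreducible Galois module over $\bar k(t)$ for every prime $\ell$. Put $\Sigma_j=\{t\in\PP^1(k):\rank X_t(k)\geq j\}$, and let $n\geq1$.
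\begin{itemize}
\item[i)] If $X^{(n)}$ has the Hilbert property over $k$, then $\Sigma_{n+r}$ is not thin.
\item[ii)] If $\Sigma_{n+2\nu-2}$ is not thin, then $X^{(n)}$ has the Hilbert property over $k$.
\end{itemize}
\end{theorem}

Two qualifications are in order. First, Theorems \ref{thm:main} and \ref{thm:density} use the $2$-converse theorem of \cite{OA}, which at present is a preprint. It is stated as Theorem \ref{thm:converse} and is used once, to turn Selmer classes into points. Theorem \ref{thm:criterion} and our result on Selmer groups (Proposition \ref{prop:selmer}) do not depend on it. Second, unlike in \cite{DS}, the field grows with $n$. A version with a fixed field would imply that ranks of elliptic curves over that field are unbounded, and we do not prove this.

The proof of Theorem \ref{thm:main} goes as follows. We look at the fibers over $t=u/m^6$. Each is a twist of $y^2=x^3+am^4x+u$ by $c\prod(u-\theta_im^6)$. The theorem of Tao and Ziegler lets us make all the factors $u-\theta_im^6$ primes at which the local cohomology of the $2$-torsion vanishes. The Selmer elements are then represented by binary quartic forms whose size does not depend on $d$, and which lie on a quadric. Sieving this quadric shows that, for most such fibers, the Selmer group is detected at a fixed finite set of primes. We choose twists supported on that set \emph{after} the fiber has been chosen. For this reason an upper bound sieve suffices, and no information on root numbers is needed.

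Several of these ideas have earlier sources. Large ranks over multiquadratic fields were obtained from rank one twists in \cite[\S12.4]{PPVW}, for twists of a single curve. The twisting argument is that of Mazur and Rubin \cite{MR}. Additive combinatorics is combined with descent in \cite{KP}, and with primes of trivial local cohomology in \cite{ABHS}. Counting quartic forms on a quadric is due to Ruth and Alp\"oge \cite{Alp}, who treated $y^2=x^3+t$. For other recent applications of converse theorems and Selmer statistics to surfaces, see \cite{CTS} on the Hasse principle and \cite{Bor} on random isotrivial surfaces.

Section \ref{sec:pre} collects background. Section \ref{sec:count} contains the sieve on the quadric. The rank jumps are constructed in Section \ref{sec:jump}, and the Hilbert property is treated in Section \ref{sec:HP}. Section \ref{sec:ex} gives examples.

\subsection*{Notation}
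The quadratic twist of an elliptic curve $E$ by $D$ is $E^D$. We identify $E^D[2]$ with $E[2]$. The discriminant of $y^2=x^3+Ax+B$ is $\Delta=-16(4A^3+27B^2)$. Zero counts as a square modulo a prime, and the zero form counts as reducible.

\section{Preliminaries}\label{sec:pre}

\subsection{Elliptic surfaces}
Our elliptic surfaces are smooth, projective and relatively minimal, and have a section. Let $U\subset\PP^1$ be the locus of smooth fibers. We define $X^{(n)}\to U$ as the $n$-fold fiber power of $\pi^{-1}(U)\to U$.

\begin{lemma}\label{lem:geometry}
Let $X$ be an inert twist, with generic fiber $E$.
\begin{itemize}
\item[i)] $X$ has $d+3$ singular fibers and geometric genus $\lfloor d/2\rfloor$.
\item[ii)] $E[\ell]$ is absolutely irreducible over $\overline\QQ(t)$ for every prime $\ell$.
\item[iii)] $E(K(t))=0$ for every multiquadratic field $K$.
\end{itemize}
\end{lemma}

\begin{proof}
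i) There are fibers $I_1$ at the two roots of $4a^3+27t^2$ and fibers $I_0^*$ at the $\theta_i$. The fiber at infinity has type $II^*$ for even $d$ and type $IV$ for odd $d$. The Euler number is therefore $12(\lfloor d/2\rfloor+1)$.

ii) The $j$-map has degree $2$, so it cannot factor through the map $X_0(\ell)\to X(1)$ of degree $\ell+1$. Hence $E[\ell]$ is irreducible and its endomorphisms form a field. Inertia at an $I_1$ fiber acts by a non-trivial transvection, whose fixed line is preserved by this field. So the field is $\FF_\ell$.

iii) Let $z^3+az+t=0$. The $2$-descent map embeds $E(K(t))/2E(K(t))$ in the group of classes in $K(z)^\times/K(z)^{\times2}$ with square norm. A class in the image has even valuation at the places above smooth fibers and $I_1$ fibers. The cubic $z^3+az+\theta_i$ remains irreducible over $K$, so there is one place above $\theta_i$, of degree $3$. The norm condition forces even valuation there too. The class is thus represented by a constant whose cube is a square, and it is trivial. Finally, $E(K(t))$ is finitely generated, and torsion-free by ii).
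\end{proof}

\subsection{Thin sets}
Let $V$ be an integral variety over a number field $k$. A subset of $V(k)$ is \emph{thin} if it lies in the union of a proper closed subset and finitely many sets $f(Y(k))$, with $Y$ integral and $f:Y\to V$ dominant and generically finite of degree at least $2$. The variety has the \emph{Hilbert property} if $V(k)$ is not thin. This property is birational. We use two standard facts.

\begin{lemma}[{\cite[\S9.7]{SeMW}, \cite[Prop.~3.2.1]{SeT}}]\label{lem:thin}\
\begin{itemize}
\item[i)] A thin subset of $\PP^1(\QQ)$ contains $O(N)$ points of height at most $N$, of which $O(N^{1/2})$ are integers.
\item[ii)] If $k'/k$ is finite and $T\subset\PP^1(k')$ is thin, then $T\cap\PP^1(k)$ is thin.
\end{itemize}
\end{lemma}

\begin{theorem}[{\cite[Thm.~1.3]{CDJLZ}}]\label{thm:CDJLZ}
Let $A$ be an abelian variety over $k$ with $A(k)$ Zariski dense. Let $Y_i\to A$ be finitely many finite, surjective, ramified morphisms from normal integral varieties. Then some coset of a finite index subgroup of $A(k)$ meets none of the images of the sets $Y_i(k)$.
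\end{theorem}

\subsection{Selmer groups of quadratic twists}
Let $E:y^2=x^3+Ax+B$ with $A,B\in\ZZ$. For a non-zero integer $D$ and a place $v$, let $W_v(D)\subset H^1(\QQ_v,E[2])$ be the Kummer image of $E^D(\QQ_v)$. These local conditions define $\Sel_2(E^D)\subset H^1(\QQ,E[2])$.

\begin{lemma}[{\cite[Lemmas 2.2, 2.10, 2.11]{MR}}]\label{lem:local}
We have $W_v(D)=W_v(D')$ in each of the following cases:
\begin{itemize}
\item[i)] $D/D'$ is a square in $\QQ_v$;
\item[ii)] $v$ is an odd prime and $E(\QQ_v)[2]=0$, or $v=\infty$ and $\Delta<0$ (in these cases $H^1(\QQ_v,E[2])=0$);
\item[iii)] $v$ is an odd prime, $v\nmid DD'$ and $v^2\nmid\Delta$.
\end{itemize}
If $q$ is an odd prime with $q\nmid D$ and $q\,\|\,D'$, and $\Delta$ is not a square modulo $q$, then $W_q(D)$ and $W_q(D')$ are distinct lines.
\end{lemma}

The next lemma is a case of the argument of \cite[Prop.~3.3]{MR}.

\begin{lemma}\label{lem:twist}
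Let $T$ be a finite set of primes $q$ as in the last sentence of Lemma \ref{lem:local}, and assume that $W_v(D)=W_v(D')$ for all $v\notin T$. If the map $\Sel_2(E^D)\to\bigoplus_{q\in T}W_q(D)$ is injective with cokernel of dimension $1$, then $\dim\Sel_2(E^{D'})=1$.
\end{lemma}

\begin{proof}
By injectivity, the Selmer group with the zero condition at $T$ is trivial. Poitou--Tate duality then shows that the Selmer group with no condition at $T$ has dimension $|T|$ \cite[Lemma 3.2]{MR}. It contains both $\Sel_2(E^D)$ and $\Sel_2(E^{D'})$. A class in their intersection vanishes at $T$, hence is zero. So $\dim\Sel_2(E^{D'})\leq1$. Kramer's congruence \cite[Thm.~2.7, Lemma 2.9]{MR} gives
\[\dim\Sel_2(E^{D'})\equiv\dim\Sel_2(E^D)+|T|\equiv1\pmod2.\qedhere\]
\end{proof}

\begin{theorem}[The $2$-converse, \cite{OA}]\label{thm:converse}
If the $2^\infty$-Selmer group of an elliptic curve over $\QQ$ has corank $1$, then the curve has Mordell--Weil rank $1$.
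\end{theorem}

By the Cassels--Tate pairing, the hypothesis holds when $E(\QQ)[2]=0$ and $\dim\Sel_2(E)=1$.

\subsection{Binary quartic forms}
A form $F=\sum_{i=0}^4f_ix^{4-i}y^i$ has the invariants
\begin{align*}
I&=12f_0f_4-3f_1f_3+f_2^2,\\
J&=72f_0f_2f_4+9f_1f_2f_3-27f_0f_3^2-27f_1^2f_4-2f_2^3,
\end{align*}
and discriminant $(4I^3-J^2)/27$. The group $\PGL_2$ acts by $\gamma\cdot F=(\det\gamma)^{-2}F((x,y)\gamma)$ and preserves $I$ and $J$.

We recall the following from \cite[\S3]{BS}. Every element of the $2$-Selmer group of $E:y^2=x^3+Ax+B$, with $A,B\in\ZZ$, is represented by an integral form with invariants $(-48A,-1728B)$. The element becomes trivial over a field if and only if the form has a zero in $\PP^1$ over that field. In that case the form is equivalent over that field to $x^3y+16Axy^3+64By^4$. Geometrically, the forms with these invariants make up one orbit, with stabilizer $E[2]$.

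\begin{lemma}\label{lem:finite}
Let $p\geq5$ and $I_0,J_0\in\FF_p$, and put $\delta=(4I_0^3-J_0^2)/27$.
\begin{itemize}
\item[i)] If $\delta\neq0$, there are $p^3-p$ forms over $\FF_p$ with invariants $(I_0,J_0)$. If $\delta$ is not a square, half of them are irreducible.
\item[ii)] If $p\equiv2\pmod3$, then for each $I_0$ there are at least $(p-3)/2$ values of $J_0$ for which $\delta$ is not a square.
\end{itemize}
\end{lemma}

\begin{proof}
i) Let $E/\FF_p$ be the associated curve. By Lang's theorem there are $|H^1(\FF_p,E[2])|=|E(\FF_p)[2]|$ rational orbits, each of size $(p^3-p)/|E(\FF_p)[2]|$. If $\delta$ is not a square there are two orbits. For a form in the non-trivial one, Frobenius is an odd permutation of the four zeros with no fixed point, that is, a $4$-cycle.

ii) For $I_0\neq0$, the sum over $J_0$ of the Legendre symbol of $\delta$ is $\pm1$. For $I_0=0$, use that $-3$ is not a square.
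\end{proof}

The following observation is what allows $h$ to have large degree: the invariants of $F$ below do not involve $P$.

\begin{lemma}\label{lem:quartic}
Let $E:y^2=x^3+Ax+B$ with $A,B\in\ZZ$, let $c\neq0$ be an integer, and let $P$ be a product of odd primes $p$ with $E(\QQ_p)[2]=0$. For each non-zero $\xi\in\Sel_2(E^{cP})$ there is an integral form $F$ with invariants $(-48c^2A,-1728c^3B)$ and no rational zero, which has the following property. If $F$ is irreducible modulo a prime $q\geq5$, then $\Delta$ is not a square modulo $q$ and $\xi$ is non-zero in $H^1(\QQ_q,E[2])$.
\end{lemma}

\begin{proof}
Represent $\xi$ by an integral form $G$ with invariants
\[(-48c^2P^2A,\ -1728c^3P^3B).\]
Then $G/P$ has the required invariants and is integral away from $P$. For $p\mid P$ the class $\xi$ is trivial over $\QQ_p$, by Lemma \ref{lem:local} ii). So $G/P$ has a zero over $\QQ_p$, and is $\PGL_2(\QQ_p)$-equivalent to the integral form $x^3y+16c^2Axy^3+64c^3By^4$. Since $\PGL_2$ has class number one, $G/P$ is $\PGL_2(\QQ)$-equivalent to an integral form $F$. It has no rational zero because $\xi\neq0$. If $F$ is irreducible modulo $q$, then it has no zero over $\QQ_q$, and its discriminant $2^8c^6\Delta$ is not a square modulo $q$.
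\end{proof}

\subsection{Polynomial progressions of primes}

\begin{theorem}[{Tao--Ziegler \cite[Thms.~1.3, 2.3 and Rem.~2.4]{TZ}}]\label{thm:TZ}
Let $\mathcal P$ be a set of primes of positive relative density, and let $P_1,\dots,P_d\in\ZZ[m]$ be distinct polynomials vanishing at $0$. For every sufficiently small $\eta>0$ there are $c_0>0$ and arbitrarily large $N$ with the following property. At least $c_0N^{1+\eta}(\log N)^{-d}$ pairs of positive integers $u\leq N$, $m\leq N^\eta$ satisfy $u+P_i(m)\in\mathcal P$ for all $i$.
\end{theorem}

\section{Quartic forms that are reducible modulo many primes}\label{sec:count}

This section provides the main tool for Theorem \ref{thm:main}, namely Proposition \ref{prop:sieve}. We start with a count on the quadric $I=I_0$. It is a standard application of the circle method, and we include the argument because we need polynomial dependence on the parameters.

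Fix a smooth compactly supported function $\omega:\mathbb R\to[0,1]$. For $Y\geq2$ and $s\geq1$ put
\[\omega_s(F)=\prod_{i=0}^4\omega\Big(\frac{f_i}{Ys^{i-2}}\Big).\]

\begin{lemma}\label{lem:circle}
There are absolute constants $\gamma,C>0$ with the following property. Let $I_0\in\ZZ$, let $e\geq1$ be squarefree and prime to $6$, and for each $p\mid e$ let $\Omega_p$ be a set of quartic forms over $\FF_p$. Then
\[
\sum_{\substack{F\text{ integral},\ I(F)=I_0\\ F\bmod p\,\in\,\Omega_p\ (p\mid e)}}\omega_s(F)
=\mathcal M\prod_{p\mid e}\mu_p(\Omega_p)+O_\omega\big((se)^CY^{3-\gamma}\big).
\]
Here $0\leq\mathcal M\ll_\omega Y^3$ depends only on $\omega,Y,I_0$. The probability measure $\mu_p$ depends only on $p$ and $I_0$. It is supported on the forms with $I\equiv I_0\pmod p$, and gives each non-zero one the mass $p^{-4}(1+O(p^{-3/2}))$.
\end{lemma}

\begin{proof}
It suffices to treat one residue class modulo $e$. We may assume that $\Lambda=se$ is at most a small power of $Y$, since otherwise the claim is trivial for large $C$. The sum equals $\int_0^1S(\alpha)\exp(-2\pi i\alpha I_0)\,d\alpha$, where $S(\alpha)$ is the sum of $\omega_s(F)\exp(2\pi i\alpha I(F))$ over the residue class.

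Write $\alpha=b/g+\beta$ with $(b,g)=1$, $g\leq Y$ and $|\beta|\leq1/(gY)$, and put $H=g(1+Y^2|\beta|)$. As $I$ is a non-degenerate quadratic form in five variables, one Weyl differencing gives
\[S(\alpha)\ll\Lambda^{O(1)}Y^{5+\epsilon}H^{-5/2}.\]
The set where $H\leq R$ has measure $O(R^2Y^{-2})$. By dyadic summation, the range $H>R$ contributes $O(\Lambda^{O(1)}Y^{3+\epsilon}R^{-1/2})$.

For $H\leq R$ we split $F$ into classes modulo $ge$ and replace sums by integrals. This gives
\[S(\alpha)=G(b,g)\,\mathcal I(\beta)+O\big((\Lambda R)^{O(1)}Y^4\big),\]
where $G(b,g)\ll\Lambda^{O(1)}g^{-5/2}$ is a normalized Gauss sum and $\mathcal I(\beta)=\int\omega_s(F)\exp(2\pi i\beta I(F))\,dF$. The substitution $f_i\mapsto s^{i-2}f_i$ preserves $I$ and $dF$. So $\mathcal I(\beta)$ is independent of $s$, and it is $O(Y^5(1+Y^2|\beta|)^{-5/2})$. Extending the main term to all $g$ and $\beta$ costs $O(\Lambda^{O(1)}Y^3R^{-1/2})$. Taking $R$ to be a small power of $Y$ gives the stated error.

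The main term is the singular integral, which is non-negative and $O(Y^3)$, times the product of the $p$-adic densities. Let $\sigma_p$ be the $p$-adic density of $I=I_0$ with no congruence condition. The bound for Gauss sums gives $\sigma_p=1+O(p^{-3/2})$ uniformly in $I_0$, and $\sigma_p>1/2$ for $p\geq5$. For $p\geq5$, every non-zero solution modulo $p$ is smooth and contributes $p^{-4}$ to $\sigma_p$. We define $\mu_p$ by dividing the contribution of each class by $\sigma_p$.
\end{proof}

From here until the end of Section \ref{sec:jump}, $X$ is an inert twist. After rescaling $x,y,t$ we may assume that $a,c,\theta_1,\dots,\theta_d$ are integers. For positive integers $u$ and $m$ put
\[E_{u,m}:y^2=x^3+am^4x+u,\qquad\Delta_{u,m}=-16(4a^3m^{12}+27u^2).\]
Fix a large constant $Z_0$, depending only on $X$, which exceeds every prime factor of the non-zero integer
\[6ac\prod_{i<j}(\theta_i-\theta_j)\prod_i(4a^3+27\theta_i^2).\]
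Given $N$, let $\mathcal U_m$ be the set of positive integers $u\leq N$ such that $\Delta_{u,m}\neq0$ and $\prod_i(u-\theta_im^6)$ has no prime factor below $N^{1/4}$. Put
\[\mathcal N_m=\Big(\frac m{\varphi(m)}\Big)^d\frac N{(\log N)^d}.\]

\begin{proposition}\label{prop:sieve}
Let $Z\geq Z_0$, and let $\cQ$ be a set of $L$ primes $q>Z_0$ with $q\equiv2\pmod3$. Let $N$ be large in terms of $X$, $Z$ and $\cQ$, and let $m\leq N^{1/100}$. The following bounds hold with implied constants depending only on $X$.
\begin{itemize}
\item[a)] There are $O((9/10)^L\mathcal N_m)$ elements $u\in\mathcal U_m$ for which some integral form with invariants $(-48c^2am^4,-1728c^3u)$ has no rational zero and is reducible modulo every $q\in\cQ$.
\item[b)] There are $O((9/10)^L\mathcal N_m)$ elements $u\in\mathcal U_m$ for which $\Delta_{u,m}$ is a square modulo every $q\in\cQ$.
\item[c)] There are $O(\mathcal N_m/Z)$ elements $u\in\mathcal U_m$ for which $p^2\mid\Delta_{u,m}$ for some prime $p>Z$ not dividing $m$.
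\end{itemize}
\end{proposition}

\begin{proof}
a) Put $Y=N^{1/3}$ and $I_0=-48c^2am^4$. Call a form \emph{bad} if it occurs in a) for some $u\in\mathcal U_m$. This notion is invariant under $\GL_2(\ZZ)$, and a bad form determines $u$.

We first apply reduction theory. A bad form has $|I|^3+J^2\ll Y^6$. By the bounded fundamental sets of \cite[\S2.1]{BS} and Gauss reduction, it is $\GL_2(\ZZ)$-equivalent to a form
\[F(x,y)=Y\,F_1\big(s^{-1/2}(x+\tau y),\,s^{1/2}y\big),\]
where $F_1$ has bounded real coefficients, $|\tau|\leq1/2$, and $s\geq1$ is a power of $2$. Having no rational zero, a bad form satisfies $f_0f_4\neq0$. Hence $s\ll Y^{1/2}$, and the $s$ bad forms $F(x+jy,y)$ with $0\leq j<s$ are distinct. Their coefficients satisfy $|f_i|\leq C_0Ys^{i-2}$, with $C_0$ depending only on $X$. Choose $\omega$ equal to $1$ on $[-C_0,C_0]$. The number we must bound is then at most
\begin{equation}\label{eq:sum}
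\sum_{s=2^j\ll Y^{1/2}}\frac{B_s}s,\qquad\text{where }B_s=\sum_{F\text{ bad}}\omega_s(F).
\end{equation}

For each such $s$ there are $O(Y^3)$ choices of $(f_1,f_2,f_3)$. Each determines the non-zero integer $f_0f_4$, so $B_s\ll Y^{3+\epsilon}$ by the divisor bound. Let $\gamma_1>0$ be a small absolute constant. The terms of \eqref{eq:sum} with $s>Y^{\gamma_1}$ contribute $O(Y^{3-\gamma_1/2})$, which is negligible.

For $s\leq Y^{\gamma_1}$ we sieve. Consider the integral forms with $I=I_0$ that are reducible modulo every $q\in\cQ$, weighted by $\omega_s$. By Lemma \ref{lem:finite}, the irreducible forms modulo $q\in\cQ$ have $\mu_q$-measure at least
\[\frac{q-3}2\cdot\frac{q^3-q}{2q^4}\,\big(1+O(q^{-3/2})\big)\geq\frac15.\]
So the main term for this weighted set in Lemma \ref{lem:circle} is $O((4/5)^LY^3)$.

Let $\mathcal S$ be the set of primes $p\notin\cQ$ with $Z_0<p\leq Y^{\gamma_1}$ and $p\nmid m$. For $p\in\mathcal S$, a bad form satisfies
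\[J(F)\not\equiv-1728c^3\theta_im^6\pmod p\qquad(1\leq i\leq d).\]
By the choice of $Z_0$, these $d$ residues are distinct and give non-zero discriminants. By Lemma \ref{lem:finite}, the excluded forms have $\mu_p$-measure $\rho(p)=d/p+O(p^{-2})$. We apply Selberg's upper bound sieve with the primes in $\mathcal S$. It involves moduli up to $Y^{2\gamma_1}$. If $\gamma_1$ is small enough, Lemma \ref{lem:circle} bounds the total remainder by $O_{\cQ}(Y^{3-\gamma/2})$. Therefore
\[B_s\ll(4/5)^LY^3\prod_{p\in\mathcal S}(1-\rho(p))+O_\cQ(Y^{3-\gamma/2}).\]
By Mertens' theorem,
\begin{equation}\label{eq:mertens}
Y^3\prod_{p\in\mathcal S}(1-\rho(p))\ll\mathcal N_m\prod_{q\in\cQ}(1-1/q)^{-d}\leq(9/8)^L\mathcal N_m .
\end{equation}
Thus $B_s\ll(9/10)^L\mathcal N_m$ for large $N$, and a) follows from \eqref{eq:sum}.

b) By Lemma \ref{lem:finite} ii), the condition leaves at most $4/5$ of the residue classes of $u$ modulo each $q\in\cQ$. We sieve the integers $u\leq N$ in these classes by the primes in $\mathcal S$, now with $\rho(p)=d/p$, and use \eqref{eq:mertens}.

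c) For $p>Z_0$ with $p\nmid m$, the condition $p^2\mid\Delta_{u,m}$ puts $u$ in at most two classes modulo $p^2$. Put $\lambda=(\log N)^{d+1}$. For $Z<p\leq\lambda$, the same sieve, applied in these classes, gives $O(\mathcal N_m/p^2)$ values of $u$. These sum to $O(\mathcal N_m/Z)$. The primes with $\lambda<p\leq N/\lambda$ give at most $\sum_p(2N/p^2+2)\ll N/\lambda$ values. For $p>N/\lambda$ we have
\[bp^2-27u^2=4a^3m^{12}\qquad\text{with }0<|b|\ll\lambda^2.\]
A binary quadratic form of non-zero discriminant represents a non-zero integer in $O(N^\epsilon)$ ways when the coefficients, the integer and the variables are all $N^{O(1)}$. So these primes give $O(N^\epsilon\lambda^2)$ values.
\end{proof}

\section{Rank jump arbitrarily many times}\label{sec:jump}

We first choose the fibers. Let $\mathcal P$ be the set of primes modulo which all the cubics $x^3+ax+\theta_i$ are irreducible. Since $X$ is an inert twist, $\mathcal P$ has positive density by Chebotarev's theorem.

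If $d\geq1$, apply Theorem \ref{thm:TZ} with $P_i(m)=-\theta_im^6$ and some $\eta\leq1/100$. We let $N$ run through the values it provides and put $M=N^\eta$. If $d=0$, we let $N$ run through all positive integers and put $M=1$. In both cases the set
\[\mathcal G_N=\{(u,m):\ 1\leq u\leq N,\ 1\leq m\leq M,\ u-\theta_im^6\in\mathcal P\text{ for all }i\}\]
satisfies
\begin{equation}\label{eq:lower}
|\mathcal G_N|\gg\frac{NM}{(\log N)^d}\gg\sum_{m\leq M}\mathcal N_m,
\end{equation}
with constants depending only on $X$. The second inequality holds because $(m/\varphi(m))^d$ is bounded on average.

\begin{proposition}\label{prop:selmer}
Let $n\geq1$ and $\varepsilon>0$. There is a multiquadratic field $K$ such that, for large $N$, all but $\varepsilon|\mathcal G_N|$ of the pairs $(u,m)\in\mathcal G_N$ have the following property. The fiber $X_t$ at $t=u/m^6$ is smooth and has no rational point of order $2$, and its twists by $n$ distinct characters of $\Gal(K/\QQ)$ have $2$-Selmer group of dimension $1$.
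\end{proposition}

\begin{proof}
Take $Z\geq Z_0$ and $L$ large. Choose disjoint sets $\cQ_0,\dots,\cQ_n$, each consisting of $L$ primes congruent to $-1$ modulo $8\prod_{p\leq Z}p$. Every such prime $q$ exceeds $Z$ and is $2$ modulo $3$, and $-q$ is a square in $\QQ_p$ for all $p\leq Z$. Put
\[K=\QQ\big(\sqrt{-q}\ :\ q\in\cQ_0\cup\dots\cup\cQ_n\big).\]

Remove from $\mathcal G_N$ the pairs with $u\leq N^{1/2}$ and those for which $x^3+am^4x+u$ has a rational root. These number $O(N^{1/2}M)$. For the remaining pairs and large $N$ we have $\Delta_{u,m}<0$, and the numbers $p_i=u-\theta_im^6$ are distinct primes greater than $N^{1/3}$. In particular $u\in\mathcal U_m$. Also $\gcd(u,m)=1$: this is clear if $d=0$, and otherwise a common factor would divide the prime $p_1>m$.

Next remove the pairs counted by Proposition \ref{prop:sieve} a) for $\cQ_0$, by b) for any of $\cQ_1,\dots,\cQ_n$, and by c). By \eqref{eq:lower}, the proportion removed in all is
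\[O\big((n+1)(9/10)^L+1/Z\big)+o(1).\]
The implied constant depends only on $X$, so we can fix $Z$ and $L$ to make this less than $\varepsilon$.

Let $(u,m)$ be a surviving pair. Write $E=E_{u,m}$, $\Delta=\Delta_{u,m}$ and $D=cp_1\cdots p_d$. Multiplying \eqref{eq:X} by $m^6$ shows that $X_t\simeq E^D$. Modulo $p_i$ we have
\[x^3+am^4x+u\equiv m^6\big((x/m^2)^3+a(x/m^2)+\theta_i\big),\]
and this cubic is irreducible. So $E(\QQ_{p_i})[2]=0$, and Lemma \ref{lem:quartic} applies with $P=p_1\cdots p_d$.

Let $\cQ_0'$ be the set of $q\in\cQ_0$ modulo which $\Delta$ is not a square. Since the pair survived a), the form attached to any non-zero element of $\Sel_2(E^D)$ is irreducible modulo some $q\in\cQ_0$. Hence
\[\Sel_2(E^D)\longrightarrow\bigoplus_{q\in\cQ_0'}W_q(D)\]
is injective. Each $W_q(D)$ is a line, so there is a subset $T_0\subset\cQ_0'$ such that localization at $T_0$ is an isomorphism. Since the pair survived b), for each $1\leq j\leq n$ there is $q_j\in\cQ_j$ modulo which $\Delta$ is not a square. Put
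\[T_j=T_0\cup\{q_j\},\qquad D_j=D\prod_{q\in T_j}(-q).\]

We check that $W_v(D)=W_v(D_j)$ for $v\notin T_j$, using the three cases of Lemma \ref{lem:local}. Case i) covers the primes up to $Z$. Case ii) covers $\infty$ and $p_1,\dots,p_d$. Any other prime $v\notin T_j$ does not divide $DD_j$. It also satisfies $v^2\nmid\Delta$, by c) if $v\nmid m$ and by $\gcd(u,m)=1$ if $v\mid m$. So case iii) applies to it.

Lemma \ref{lem:twist} now gives $\dim\Sel_2(E^{D_j})=1$. The $n$ integers $D_j/D$ are distinct modulo squares, and they are squares in $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density} and of Theorem \ref{thm:main} \textup{i)}]
By Theorem \ref{thm:converse}, each of the $n$ twists in Proposition \ref{prop:selmer} has rank $1$ over $\QQ$. The rank of $X_t(K)$ is the sum of the ranks of the twists of $X_t$ by all characters of $\Gal(K/\QQ)$, so it is at least $n$. For $h=1$ this is Theorem \ref{thm:density}.

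For Theorem \ref{thm:main} take $\varepsilon=1/2$, and let $\Sigma$ be the set of $t\in\QQ$ with $\rank X_t(K)\geq n$. If $d=0$, then $\Sigma$ contains at least $N/2$ positive integers up to $N$, for large $N$. If $d\geq1$, the surviving pairs are coprime, so $\Sigma$ contains $\gg N^{1+\eta}(\log N)^{-d}$ points of height at most $N$, for arbitrarily large $N$. By Lemma \ref{lem:thin}, $\Sigma$ is not thin in $\PP^1(\QQ)$, and hence not thin in $\PP^1(K)$. The generic rank over $K$ is zero by Lemma \ref{lem:geometry} iii).
\end{proof}

\section{From rank jumps to the Hilbert property}\label{sec:HP}

In this section $X$, $E$, $k$ and $\nu$ are as in Theorem \ref{thm:criterion}. Covers of $X^{(n)}$ that are ramified on the fibers can be avoided by Theorem \ref{thm:CDJLZ}. The difficulty lies in the covers that are \'etale on the fibers. These come from classes in $H^1(k(t),E[\ell])$, and we show that few such classes can specialize to classes of points.

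A class $\xi\in H^1(k(t),E[\ell])$ has a specialization $\xi(t)\in H^1(k,X_t[\ell])$ for all but finitely many $t\in U(k)$. Let $\delta_\ell:X_t(k)\to H^1(k,X_t[\ell])$ be the Kummer map.

\begin{lemma}\label{lem:defect}
Let $\Xi\subset H^1(k(t),E[\ell])$ be a finite subgroup of dimension greater than $2\nu-2$. Then the set of $t\in U(k)$ with $\Xi(t)\subset\delta_\ell(X_t(k))$ is thin.
\end{lemma}

\begin{proof}
Since $E[\ell]$ has no invariants over $\bar k(t)$, the group $\Xi$ embeds in $H^1(\bar k(t),E[\ell])$. The classes unramified on $U_{\bar k}$ form $H^1(U_{\bar k},E[\ell])$. This has dimension $2(\nu-2)$, because $\pi_1(U_{\bar k})$ is free of rank $\nu-1$. Allowing ramification at one point of $U(\bar k)$ adds at most $2$ to the dimension. Hence there are two distinct points $\theta,\theta^*\in U(\bar k)$, at each of which some element of $\Xi$ is ramified. We choose the coordinate $t$ so that both are finite.

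Let $\xi\in\Xi$ be ramified at $\theta$. We claim that, for a suitable finite extension $k'/k$ and all finite places $w$ of $k'$ outside a finite set, the following holds for all but finitely many $t\in U(k)$:
\begin{equation}\label{eq:claim}
\xi(t)\in\delta_\ell(X_t(k))\ \text{ and }\ w(t-\theta)>0\quad\Longrightarrow\quad\ell\mid w(t-\theta).
\end{equation}
Take a connected finite \'etale cover $U'\to U_{\bar k}$ over which $E[\ell]\simeq\mu_\ell^2$. By Kummer theory, the pullback of $\xi$ is given by a pair of functions. Let $\theta'$ be a point above $\theta$. One of the two functions has the form $g=(t-\theta)^eg_0$, with $\ell\nmid e$ and $g_0$ a unit at $\theta'$. Let $k'$ be a field of definition for these data, and spread them out over a ring of $S$-integers in which $\ell$ is invertible.

Let $w\notin S$ and $w(t-\theta)>0$. Then $X_t$ has good reduction at $w$. By Hensel's lemma, $t$ lifts to a point $t'\in U'(k'_w)$ congruent to $\theta'$, and $w(g(t'))=e\,w(t-\theta)$. If $\xi(t)$ is the Kummer class of a point, it is unramified at $w$, so $\ell\mid w(g(t'))$. This proves \eqref{eq:claim}.

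Apply \eqref{eq:claim} at $\theta$ and at $\theta^*$, with a common $k'$. For all but finitely many $t$ in the set under consideration, $(t-\theta)/(t-\theta^*)$ has valuation divisible by $\ell$ at every place outside a fixed finite set. It therefore lies in one of finitely many classes of $k'^\times/k'^{\times\ell}$. So $t$ lifts to a $k'$-point of one of finitely many covers $bz^\ell=(t-\theta)/(t-\theta^*)$. We conclude by Lemma \ref{lem:thin} ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
ii) Let $V\subset X^{(n)}$ be a proper closed subset, and let finitely many covers $Y\to X^{(n)}$ of degree at least $2$ be given. We must find a rational point outside $V$ that lifts to none of them. We may assume that each $Y$ is normal, integral and finite over $X^{(n)}$. Passing to a subcover, we may also assume that it has no proper intermediate cover. Let $Y_0\to E^n$ be its generic fiber over $U$. There are three types.

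\smallskip
\noindent\emph{Type 1: $Y_0$ is not geometrically integral.} Then $Y\to U$ factors through an integral cover of $U$ of degree at least $2$. So $Y(k)$ has thin image in $U(k)$.

\smallskip
\noindent\emph{Type 2: $Y_0$ is geometrically integral and ramified over $E^n$.} Then, for all but finitely many $t$, the fiber $Y_t$ is normal and integral, and is ramified over $X_t^n$.

\smallskip
\noindent\emph{Type 3: $Y_0$ is geometrically integral and \'etale over $E^n$.} Write $\pi_1(E^n)=\mathbb T\rtimes\Gamma$, where $\mathbb T$ is the full Tate module of $E^n$ and $\Gamma$ is the absolute Galois group of $k(t)$. The cover corresponds to a maximal open subgroup $H$ that surjects onto $\Gamma$. The subgroup $H\cap\mathbb T$ is $\Gamma$-stable, and $\mathbb T/(H\cap\mathbb T)$ is simple by maximality. It is therefore a quotient of $E[\ell]^n$ for some prime $\ell$. By absolute irreducibility it is isomorphic to $E[\ell]$, through a map $(P_i)\mapsto\sum c_iP_i$ with integers $c_i$ not all divisible by $\ell$. Now $H$ is the preimage of a complement to $E[\ell]$ in $E[\ell]\rtimes\Gamma$, and this complement defines a class $\xi\in H^1(k(t),E[\ell])$. In other words, $Y_0$ is the pullback of the $\ell$-covering of $E$ with class $\xi$ under $\sum c_iP_i$. For all but finitely many $t$, a point $(P_i)\in X_t(k)^n$ thus lifts to $Y(k)$ only if
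\begin{equation}\label{eq:lift}
\delta_\ell\Big(\sum c_iP_i\Big)=\xi(t).
\end{equation}

For each prime $\ell$ that occurs, let $\Xi_\ell$ be the finite group generated by the corresponding classes $\xi$. Choose $t\in\Sigma_{n+2\nu-2}$ outside the following thin sets: the images of the covers of Type 1, the finite sets above, the finite set where $V$ contains the whole fiber, and the sets given by Lemma \ref{lem:defect} for all subgroups of the $\Xi_\ell$ of dimension greater than $2\nu-2$. Then
\[\dim\big(\Xi_\ell(t)\cap\delta_\ell(X_t(k))\big)\leq2\nu-2,\qquad\dim\delta_\ell(X_t(k))\geq n+2\nu-2.\]
So there are $P_1,\dots,P_n\in X_t(k)$ whose images under $\delta_\ell$ are linearly independent modulo $\Xi_\ell(t)$. By the Chinese remainder theorem, we can arrange this for all the primes $\ell$ at once. Let $b$ be their product, and define
\[\psi:X_t^n\to X_t^n,\qquad Q\mapsto(P_1,\dots,P_n)+bQ.\]
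By \eqref{eq:lift}, no point of $\psi(X_t(k)^n)$ lifts to a cover of Type 3.

If $Y$ has Type 2, each connected component of $\psi^*Y_t$ is finite, \'etale and surjective over $Y_t$. It is therefore normal and ramified over $X_t^n$. The group $X_t(k)^n$ is Zariski dense, so Theorem \ref{thm:CDJLZ} gives a coset of finite index whose points lift to none of these components. This coset is Zariski dense, and so contains a point $Q$ with $\psi(Q)\notin V$. Then $\psi(Q)$ is the required point.

\smallskip
i) Since $E(k(t))[2]=0$, the group $E(k(t))/2E(k(t))$ has dimension $r$. Let $\mathcal R$ be a set of representatives. Outside a thin set $T\subset U(k)$, we have $X_t(k)[2]=0$ and specialization embeds this group in $X_t(k)/2X_t(k)$. Indeed, neither the curve of points of order $2$ nor the curve of halves of a section outside $2E(k(t))$ has a component of degree one over $U$.

Let $t\notin T\cup\Sigma_{n+r}$. Then $\dim X_t(k)/2X_t(k)<n+r$. So every $(P_i)\in X_t(k)^n$ satisfies
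\[\sum c_iP_i+R(t)=2Q\]
for some non-zero $(c_i)\in\{0,1\}^n$, some $R\in\mathcal R$ and some $Q\in X_t(k)$. For fixed $(c_i)$ and $R$, this equation in $Q$ defines an integral cover of $X^{(n)}$ of degree $4$. Hence the rational points above such $t$ form a thin set. The preimage in $X^{(n)}(k)$ of a thin subset of $U(k)$ is also thin, because the fibers are geometrically integral. So if $\Sigma_{n+r}$ is thin, then $X^{(n)}(k)$ is thin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} \textup{ii)}]
By Lemma \ref{lem:geometry}, Theorem \ref{thm:criterion} applies to $X$ over any number field, with $2\nu-2=2d+4$. Take the field $K$ given by part i) with $n+2d+4$ in place of $n$. Both parts of the theorem hold over this field.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}\label{ex:IIstar}
Let $X$ be a non-isotrivial rational elliptic surface over $\QQ$ with a fiber of type $II^*$. Placing this fiber at infinity and changing coordinates, we obtain an equation $y^2=x^3+ax+t$ with $a$ a non-zero integer. By \cite{DS}, the rank jumps by at least $3$ on a non-thin set. Theorem \ref{thm:density} replaces $3$ by any $n$, over a suitable multiquadratic field, for $99\%$ of the positive integers $t$.
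\end{example}

\begin{example}
The cubic $x^3+x+1$ is irreducible modulo $2$. So \eqref{eq:X} is an inert twist whenever $a$ and the $\theta_i$ are odd integers. For instance,
\[(t-1)(t-3)(t-5)(t-7)\,y^2=x^3+x+t\]
has geometric genus $2$ and Kodaira dimension one. Over some multiquadratic field it has the Hilbert property, although its only section over that field is the zero section. Adding further odd roots gives examples of every larger geometric genus.
\end{example}

\begin{example}\label{ex:general}
Suppose that the cubics $x^3+ax+\theta_i$ are irreducible and that their discriminants are distinct modulo squares. For fixed $a\neq0$, this excludes only a thin set of $(\theta_1,\dots,\theta_d)\in\QQ^d$. We claim that $X$ is then an inert twist. Let $k_0$ be generated by the square roots of the discriminants. Over $k_0$, the splitting field of the $i$-th cubic is cut out by a character $\chi_i$ of order $3$. The group $\Gal(k_0/\QQ)$ acts on $\chi_i$ through the quadratic character of the $i$-th discriminant. These quadratic characters are distinct, so the $\chi_i$ are linearly independent. Hence some Galois element is non-trivial under all of them.
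\end{example}

\begin{remark}
Let $X$ be as in Example \ref{ex:IIstar}. It is rational over $\QQ$, so infinitely many fibers have positive rank and $X^{(n)}(\QQ)$ is Zariski dense for every $n$. By Theorem \ref{thm:main} and \cite[Thm.~1.6]{CZ}, the smooth projective models of $X^{(n)}$ are algebraically simply connected. Corvaja and Zannier \cite{CZ} ask whether such varieties have the Hilbert property already over their ground field. By Theorem \ref{thm:criterion} i), a positive answer for all the $X^{(n)}$ would imply that ranks of elliptic curves over $\QQ$ are unbounded, contrary to the heuristic of \cite{PPVW}. If that heuristic is correct, the field extension in Theorem \ref{thm:main} cannot be removed.
\end{remark}

\end{document}
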